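# Almost periodic asymptotics of Gaudin mean-field equations of arbitrary rank

Claude

*Autonomous unpublished manuscript*

**Abstract.** The long-time behavior is determined for a continuum of Hermitian $N\times N$ matrices precessing in their own mean field, the equation of collective neutrino oscillations with $N$ flavors. The external field is assumed to have distinct eigenvalues. For every integrable, compactly supported initial state and almost every coupling constant, the solution converges weakly to a single almost periodic solution. No smallness or smoothness is required, and the spectral curve may have infinitely many branch points and arbitrary singular points. For piecewise analytic data the result holds at every coupling, also with repeated eigenvalues, and the limiting mean field is that of finitely many modes. The proof passes to the limit in a weak dual topology, in which a suitable wave operator can be continued through the continuous spectrum. As an application, an exact synchronization threshold is obtained for any number of flavors.

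## 1 Introduction

A continuum of modes coupled through a mean field may relax without any dissipation. Each mode moves forever, but the modes lose their relative phases, and only a part of the collective motion survives. For large data it is seldom possible to say which part. We study this question for the Gaudin equation
$$
i\partial_tS(t,\varepsilon)=[\varepsilon A+V(t),\,S(t,\varepsilon)],\qquad V(t)=\mu\Big(\int_I S(t,\varepsilon)\,d\varepsilon\Big)_\perp .\tag{1.1}
$$
Here $I$ is a compact interval, $A$ is a fixed Hermitian $N\times N$ matrix, $\mu\ne0$ is a real coupling constant, and $S(t,\varepsilon)$ is Hermitian and integrable in $\varepsilon$. The symbol $\perp$ removes the diagonal blocks with respect to the eigenspaces of $A$. If these blocks are kept in $V$, they are conserved, and a uniformly rotating frame leads back to (1.1).

For $N=3$, with $A$ the matrix of squared masses, (1.1) describes flavor oscillations in a homogeneous isotropic neutrino gas without matter [6]. For $N=2$ it is also the time-dependent BCS equation.

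With finitely many modes the system is integrable [1, 18]. For the continuum with $N=2$, Yuzbashyan, Tsyplyatyev and Altshuler [20] predicted that only finitely many collective spins survive, one for each pair of isolated roots of a conserved function; see also [2]. This *few spin conjecture* is developed in [19], where it is tested by linear analysis and numerics and its extension to other integrable models is suggested. For two neutrino flavors, Raffelt and Tamborra [14] found a synchronization transition, and Raffelt [13] classified the states in which finitely many modes remain coherent. These works do not prove convergence.

The problem considered here is whether such a reduction holds for three or more flavors, and what replaces it when the roots are multiple or infinite in number. We are not aware of an earlier result on these questions. The mechanism proposed for $N=2$ writes the limiting Lax matrix as a scalar function times a matrix polynomial. This form is not available for $N\ge3$, because the eigenvalues have unrelated jumps across the continuous spectrum.

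A linear point of comparison is the generalized spectral theory of Chiba [3]. There, the resolvent of a perturbed multiplication operator is regarded as taking values in a dual space with its weak topology. It can then be continued through the continuous spectrum, and its remaining singularities govern the dynamics. Our nonlinear argument is loosely analogous. The role of the matrix element of the resolvent is played by the Lax matrix
$$
L(t,u)=A+\mu\int_I\frac{S(t,\varepsilon)}{u-\varepsilon}\,d\varepsilon .\tag{1.2}
$$
Indeed, at a diagonal state the linearization of (1.1) consists of rank one perturbations of multiplication operators, with eigenvalue equations $L_{jj}(u)=L_{kk}(u)$. For a general state we use the zeros of the discriminant of $L$ instead.

For rough data nothing can be continued across $I$ at a finite time. We show that the obstruction disappears in the weak limit $t\to\infty$: the matrix intertwining two limit states becomes unitary on the real axis. This gives the following results.

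* Let $A$ have distinct eigenvalues. For **every** $S(0)\in L^1(I)$ and almost every $\mu$, there is an almost periodic solution $S_*$ such that $S(t)-S_*(t)\to0$ weakly and $V(t)-V_*(t)\to0$ (Thm. 3.10 and Thm. 4.1).
* For piecewise analytic data this holds for every $\mu$ and every $A$. Moreover, $V_*$ is quasi-periodic and is the mean field of finitely many modes (Prop. 4.2 and Thm. 4.3).
* For distinct eigenvalues and every $\mu$, the eigenvalues of all limit states and the time average of $\operatorname{tr}V^2$ are determined explicitly by $L(0,\cdot)$ (Thm. 3.8 and Thm. 4.4).

No rate is claimed, and we do not know whether the exceptional couplings in the first statement can be removed.

Several ingredients have classical models. The matrix $F$ of Sec. 3.3 is a Baker–Akhiezer function [11]. Thm. 3.8 is analogous to Remling's theorem on reflectionless limit points [15]. Identifying a limit by a character goes back to Widom [17]; see also [4, 12]. The triangular splitting in Sec. 3.4 is familiar from the Deift–Zhou method [5], and Thm. 4.1 adapts the proof of Frostman's theorem [8].

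We write $u=x+iy$ and $\mathbf C_+=\{y>0\}$. Matrices carry the operator norm, and $C$ denotes constants independent of time. The Smirnov class of $\mathbf C_+$ is denoted by $\mathcal N$. The facts (H1)–(H5) from function theory are listed in the Appendix.

## 2 The Lax matrix

This section reviews the elementary properties of (1.1). The equation is a locally Lipschitz ODE in $L^1(I)$. Let $U(t,s;u)$ solve
$$
i\partial_tU=(uA+V(t))U,\qquad U(s,s;u)=1 .
$$
It is entire in $u$, unitary for real $u$, and $\det U=e^{-i(t-s)u\operatorname{tr}A}$. A nonzero solution $\psi(t)=U(t,s;u)\psi(s)$ satisfies
$$
\frac{d}{dt}\log|\psi|=y\,\frac{\langle\psi,A\psi\rangle}{|\psi|^2}.\tag{2.1}
$$
Since $S(t,\varepsilon)=U(t,0;\varepsilon)S(0,\varepsilon)U(t,0;\varepsilon)^{-1}$, the norm $\|S(t,\varepsilon)\|$ is conserved. Thus solutions are global, and $V$ and $V'$ are bounded.

Substituting $\varepsilon A=uA-(u-\varepsilon)A$ into (1.1) gives $i\partial_tL=[uA+V,L]$, that is,
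$$
L(t,u)=U(t,s;u)L(s,u)U(t,s;u)^{-1}.\tag{2.2}
$$
Hence the eigenvalues of $L(t,u)$ do not depend on $t$. Also $L(t,\bar u)=L(t,u)^*$, and $L=A+O(1/u)$ uniformly in $t$.

Let $\mathcal K$ be the set of Hermitian $S\in L^1(I)$ with $\|S(\varepsilon)\|\le\|S(0,\varepsilon)\|$ a.e. By the Dunford–Pettis theorem, $\mathcal K$ is compact and metrizable in the weak topology. Weak convergence in $\mathcal K$ implies convergence of $V$, and locally uniform convergence of $L$ off $I$. The Lax matrix determines $S$.

The flow is weakly continuous on $\mathcal K$. Indeed, if initial states converge weakly, their mean fields converge locally uniformly along a subsequence. So do the matrices $U$, uniformly on $I$. The limit therefore solves (1.1), and uniqueness applies.

## 3 Spectral theory of the limit states

### 3.1 The spectral curve

Put $\delta_l(u)=\det(\operatorname{tr}L^{j+k})_{j,k=0}^{l-1}$. This vanishes if $L$ has fewer than $l$ distinct eigenvalues. If $L$ has exactly $l$, with multiplicities $m_j$, it equals $\prod m_j\prod_{j<k}(\lambda_j-\lambda_k)^2$. Let $n$ be the largest $l$ with $\delta_l\not\equiv0$. We call $\delta=\delta_n$ the *discriminant*, and we denote its zero set in $\mathbf C_+$ by $Z$.

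Where $\delta\ne0$, there are exactly $n$ distinct eigenvalues, and they are locally holomorphic. The product $\prod_j(L-\lambda_j)$ vanishes for real $u\notin I$, hence identically. So $L$ is diagonalizable there, with eigenprojections
$$
\Pi_j(t,u)=\prod_{k\ne j}\frac{L(t,u)-\lambda_k}{\lambda_j-\lambda_k}.\tag{3.1}
$$
Let $\Sigma\to\mathbf C_+$ be the $n$-sheeted Riemann surface of the eigenvalues. It may be disconnected or of infinite genus. We write $\Pi(t,P)$ for the projection at $P\in\Sigma$.

By Rellich's theorem [10, Ch. II, §6], we can fix $R$ with $I\subset(-R,R)$ such that $\delta\ne0$ for $R\le|u|<\infty$, and $\lambda_j$, $\Pi_j(t,\cdot)$ are holomorphic near $\{|u|\ge R\}\cup\{\infty\}$. The numbers $a_j=\lambda_j(\infty)$ satisfy $A\Pi_j(t,\infty)=a_j\Pi_j(t,\infty)$.

The following conditions are assumed only where stated.

**(A1)** The eigenvalues of $A$ are distinct. In this case $n=N$.

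**(A2)** The function $\delta\in\mathcal N$ has no singular inner factor.

**Lemma 3.1.** There is $d\in H^\infty(\mathbf C_+)$, with the same inner factor as $\delta$, such that $\|d(u)\Pi_j(t,u)\|\le1$ for all $t$ and $j$. On $\mathbf C_+\cap\{|u|\ge R\}$ we have $|d|\ge c|u|^{-l}$ for some $c,l>0$.

**Proof.** Let $\vartheta$ be the outer function with boundary modulus $\max(1,2\|L(0,x+i0)\|)$. By (2.2), $\|L(t,x+i0)\|$ does not depend on $t$. Thus (H1) gives $2\|L(t,u)\|\le|\vartheta(u)|$. By (3.1), the function $d=N^{-N}\delta\,\vartheta^{-n(n-1)}$ satisfies the first bound. The second holds because $\delta$ is holomorphic at $\infty$ and $\vartheta$ is bounded for $|u|\ge R$. ∎

Since $Z$ is a bounded set of zeros of $d$, we have $\sum_{z\in Z}\operatorname{Im}z<\infty$.

### 3.2 The quasi-momentum

**Lemma 3.2.** There is a harmonic function $h$ on $\Sigma$ with $|h|\le Cy$, whose branches satisfy $|h_j-a_jy|\le Cy/|u|^2$ for $|u|\ge R$.

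**Proof.** Let $\kappa(|u|)$ be a smooth cutoff, equal to $0$ for $|u|\le R$ and to $1$ for $|u|\ge2R$. Define $f=a_j\kappa y$ on the $j$-th sheet over $|u|\ge R$, and $f=0$ elsewhere. Let $\varphi$ be the Green potential in $\mathbf C_+$ of $\|A\|\,|\Delta(\kappa y)|$. This density is bounded and has bounded support, so $0\le\varphi\le Cy/(1+|u|^2)$.

On $\Sigma$, the function $f-\varphi$ is subharmonic and $f+\varphi$ is superharmonic. The least harmonic majorant $h$ of $f-\varphi$ lies between them. ∎

Locally $h=\operatorname{Im}p$, where $p$ is holomorphic and is determined up to a real constant. By odd reflection of $h_j$, the branches near infinity have expansions
$$
p_j(u)=c_j+a_ju+b_ju^{-1}+\cdots\qquad(|u|\ge R)\tag{3.2}
$$
with real coefficients.

**Definition 3.3.** Fix a germ of $p$ on each component of $\Sigma$, and a point $u_*\in\mathbf C_+\setminus Z$. Consider all analytic continuations of these germs. The *frequency module* $\Lambda\subset\mathbf R$ is the group generated by their constants $c_j$ and by their real parts at the points over $Z\cup\{u_*\}$. An *admissible branch* of $p$ is one of these continuations plus an element of $\Lambda$.

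The group $\Lambda$ is countable, and it is finitely generated if $Z$ is finite. If two admissible branches over the same disc differ by a real constant, that constant belongs to $\Lambda$; to see this, continue both to $u_*$. This applies also to branches on different sheets. The branches (3.2) with $c_j=0$ are admissible.

The next estimate is the basis of the paper.

**Proposition 3.4.** For all $t,s\in\mathbf R$ and $P\in\Sigma$ over $u$,
$$
\|d(u)\,U(t,s;u)\,\Pi(s,P)\|\le e^{(t-s)h(P)} .
$$

**Proof.** The matrix on the left extends holomorphically to all of $\Sigma$. Hence
$$
v(P)=\log\|d\,U(t,s)\Pi(s,P)\|-(t-s)h(P)
$$
is subharmonic. By (2.1) and Lemmas 3.1 and 3.2, $v\le C|t-s|y$.

Suppose $|u|\ge R$. A solution $\psi$ starting in the range of $\Pi_j(s,u)$ remains an eigenvector of $L$ with eigenvalue $\lambda_j$. Therefore $|(A-a_j)\psi|\le C|\psi|/|u|$. Since $A$ is Hermitian with finite spectrum,
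$$
|\langle\psi,(A-a_j)\psi\rangle|\le C|(A-a_j)\psi|^2\le C|\psi|^2/|u|^2 .
$$
Using (2.1) and Lemma 3.2 again, we obtain $v\le C|t-s|\,y/(1+|u|^2)$ on all of $\Sigma$. For each $c>0$ the set $\{v\ge c\}$ is thus compact, and the maximum principle shows that it is empty. ∎

### 3.3 The wave operator

For any choice of admissible branches, define
$$
F(t,u)=U(t,0;u)\sum_{j=1}^ne^{itp_j(u)}\,\Pi_j(0,u).\tag{3.3}
$$
A different choice multiplies $F$ from the right by $\sum_je^{it\omega_j}\Pi_j(0,u)$, with $\omega_j\in\Lambda$.

**Lemma 3.5.**

(i) $L(t)=F(t)L(0)F(t)^{-1}$, $\ \|dF^{\pm1}\|\le n$, and $|\det F|=1$.

(ii) For the branches (3.2) with $c_j=0$, $F(t,\cdot)$ is holomorphic on $\{|u|\ge R\}\cup\{\infty\}$ and is bounded there uniformly in $t$. Moreover $F(t,\infty)=1$.

**Proof.** (i) The first identity follows from (2.2). The bounds follow from Prop. 3.4, since $F^{-1}=\sum_je^{-itp_j}U(0,t)\Pi_j(t)$. The function $\sum_jm_jh_j-y\operatorname{tr}A$ is harmonic in $\mathbf C_+$ and is $O(y/(1+|u|^2))$, so it vanishes. This gives $|\det F|=1$.

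(ii) $F$ is holomorphic for $R\le|u|<\infty$ and unitary for real $u$. Hence $F(t,\bar u)^*=F(t,u)^{-1}$. By (i) and Lemma 3.1, it has at most a pole at $\infty$, and unitarity on the real axis excludes a pole. The bound (i) on $|u|=R$ and the maximum principle give uniform boundedness.

As $x\to\infty$, the sum in (3.3) equals $e^{itxA}+o(1)$. Since $V$ has no diagonal blocks, the Riemann–Lebesgue lemma applied to the Dyson series gives $e^{itxA}U(t,0;x)\to1$. Thus $F(t,\infty)=1$. ∎

By Montel's theorem, every sequence of times has a subsequence along which $F$ and $F^{-1}$ converge locally uniformly off $Z$.

### 3.4 Boundary values

The set $Z$ may accumulate on the real axis, so we approach the axis through sawtooth regions. For a compact $E\subset\mathbf R$ with $\operatorname{diam}E<\eta$, put
$$
\Omega(E,\eta)=\{x+iy:\ \operatorname{dist}(x,E)<y<\eta\}.
$$
This is a Jordan domain with rectifiable boundary containing $E$.

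**Lemma 3.6.** Up to a null set, $\mathbf R$ is a countable union of compact sets $E$, each having a domain $\Omega=\Omega(E,\eta)$ with the following properties.

(i) $\Omega\cap Z=\emptyset$, and $p_j$, $p_j'$ extend continuously to $\Omega\cup E$, with real values on $E$.

(ii) The indices $j$ fall into classes $\alpha=1,\dots,r$. For suitable admissible branches, $p_j$ is the same function $p^\alpha$ for all $j$ in class $\alpha$, and $\operatorname{Im}p^1<\dots<\operatorname{Im}p^r$ in $\Omega$.

(iii) Under (A1), every class has one element.

**Proof.** Since $\sum_Z\operatorname{Im}z<\infty$, almost every $x_0$ lies in only finitely many of the intervals $|x_0-\operatorname{Re}z|\le3\operatorname{Im}z$. We may therefore start with sets $E$ such that the cones $\{|x-x_0|<3y,\ y<2\eta\}$, $x_0\in E$, avoid $Z$.

For $u\in\Omega(E,\eta)$, the disc of radius $y/4$ about $u$ then avoids $Z$. The bound $|h|\le Cy$ and the gradient estimate for harmonic functions give $|p_j'|\le C$ on $\Omega$. Thus $p_j$ is continuous up to $E$ and is real there.

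By (H3), $p_j'$ has nontangential limits a.e. on $E$. Using Egorov's theorem, pass to compact subsets on which the convergence in the cones $|x-x_0|<y$ is uniform. Then $p_j'$ is continuous on $\Omega\cup E$. Join two nearby points of $E$ by two segments in these cones and integrate $p_j'$. This shows that $p_j'$ is real at every non-isolated point of $E$, and we discard the remaining countable set.

By (H3), two functions $p_j'$, $p_k'$ either coincide in $\Omega$ or differ a.e. on $E$. In the first case $p_j-p_k$ is a real constant. It lies in $\Lambda$ and can be removed by changing a branch. This defines the classes. Under (A1) the first case cannot occur for $j\ne k$, since continuation to infinity would give two equal eigenvalues of $A$.

Finally, pass to compact subsets on which the values $(p^\alpha)'$ are distinct and have a fixed order, and number the classes increasingly. In the cone at $x_0\in E$ we have $\operatorname{Im}p^\alpha(u)=(p^\alpha)'(x_0)y+o(y)$, uniformly in $x_0$. Decreasing $\eta$ and subdividing $E$ proves (ii). ∎

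Let $\Pi^\alpha$ be the sum of the $\Pi_j(0,\cdot)$ over class $\alpha$.

**Proposition 3.7.** Fix $E$, $\Omega$ and the branches as in Lemma 3.6. There is an invertible matrix function $\Theta$ on $E$ with the following property. Suppose $t_\nu\to\infty$ and $F(t_\nu)\to\bar F$ locally uniformly in $\Omega$. Then for a.e. $x\in E$,
$$
\bar F(x+i0)=\Gamma(x)\Theta(x)\quad\text{with }\Gamma(x)\text{ unitary},
$$
and the boundary values of $\bar F\Pi^\alpha\bar F^{-1}$ are orthogonal projections. The function $\Theta$ does not depend on the sequence.

**Proof.** All functions considered become bounded after multiplication by a power of $d$, so they have boundary values a.e. on $E$. At such a point, let $W_\alpha$ be the range of $\Pi^1+\dots+\Pi^\alpha$. Let $Q_\alpha$ be the orthogonal projection onto $W_\alpha\ominus W_{\alpha-1}$, and put
$$
\Theta=\sum_\alpha Q_\alpha\Pi^\alpha .
$$
This matrix preserves each $W_\alpha$ and induces the identity on $W_\alpha/W_{\alpha-1}$. Hence $\det\Theta=1$. Also $\Theta\Pi^\alpha=Q_\alpha\Theta$.

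Insert $\Pi^\alpha=\sum_{\beta\le\alpha}Q_\beta\Pi^\alpha$ into (3.3), and use $Q_\beta=\sum_{\gamma\le\beta}\Pi^\gamma Q_\beta$ in the terms with $\beta<\alpha$. We obtain on $E$
$$
F(t)=\Gamma_t\Theta+\sum_{\gamma\le\beta<\alpha}\Big[e^{it(p^\alpha-p^\gamma)}F(t)\Pi^\gamma\Big]Q_\beta\Pi^\alpha,
\qquad \Gamma_t=U(t,0;x)\sum_\alpha e^{itp^\alpha}Q_\alpha .\tag{3.4}
$$
The matrix $\Gamma_t$ is unitary.

Each bracket is the boundary value of a holomorphic function on $\Omega$. After multiplication by $d$, this function is bounded by $n\exp(-t\operatorname{Im}(p^\alpha-p^\gamma))$, by Prop. 3.4. Since $\gamma<\alpha$, it tends to zero boundedly and locally uniformly. By (H3), its boundary values tend to zero weak-$*$. Similarly, $dF(t_\nu)\to d\bar F$ weak-$*$ on $E$.

Restrict (3.4) to subsets of $E$ on which $1/d$, and hence each $\Pi^\alpha$, is bounded. These subsets exhaust $E$ up to a null set. It follows that $\bar F=\Gamma\Theta$, where $\Gamma$ is a weak-$*$ limit of unitary matrices, so that $\|\Gamma\|\le1$. But $|\det\Gamma|=|\det\bar F|=1$, and a contraction with unimodular determinant is unitary. Finally, $\bar F\Pi^\alpha\bar F^{-1}=\Gamma Q_\alpha\Gamma^*$. ∎

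**Theorem 3.8.** Assume (A1). Let $\bar S$ be any weak limit point of $S(t)$ as $t\to\infty$, and $\bar L$ its Lax matrix. For a.e. $\varepsilon$, the matrix $\bar L(\varepsilon+i0)$ is normal, and the eigenvalues of $\bar S(\varepsilon)$ are
$$
-\frac1{\pi\mu}\operatorname{Im}\lambda_j(\varepsilon+i0),\qquad j=1,\dots,N,
$$
where $\lambda_j(\varepsilon+i0)$ are the eigenvalues of $L(0,\varepsilon+i0)$.

**Proof.** Along a subsequence, $\bar L=\sum_j\lambda_j\bar F\Pi_j(0)\bar F^{-1}$ in $\Omega$. By Lemma 3.6 (iii) and Prop. 3.7, these projections are orthogonal on $E$. The claim follows from the Plemelj formula $\bar L(\varepsilon+i0)-\bar L(\varepsilon+i0)^*=-2\pi i\mu\bar S(\varepsilon)$. ∎

### 3.5 Behavior at the roots

Let $\chi_t$ be the character $\omega\mapsto e^{it\omega}$ of $\Lambda$. Let $\mathbb G$ be the closure of $\{\chi_t:t\in\mathbf R\}$ under pointwise convergence. It is a compact metrizable group.

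Suppose that $t_\nu,s_\nu\to\infty$ and that $\chi_{t_\nu}$, $\chi_{s_\nu}$ have the same limit $\chi$. Pass to subsequences such that $F(t_\nu)\to\bar F_1$ and $F(s_\nu)\to\bar F_2$ for all admissible branches. A change of branches multiplies both limits from the right by the same matrix $\sum_j\chi(\omega_j)\Pi_j(0)$. Therefore
$$
G=\bar F_1\bar F_2^{-1}\tag{3.5}
$$
is single-valued and holomorphic on $\mathbf C_+\setminus Z$.

**Proposition 3.9.** $G$ is holomorphic at every point $u_0\in Z$.

**Proof.** Put $z=u-u_0$, and let $k$ be the order of the zero of $d$ at $u_0$. Let $\mathcal O$ be the ring of holomorphic germs at $u_0$. Choose an admissible germ of $p$ at each point of $\Sigma$ over $u_0$. Then $Y=\sum_jp_j\Pi_j(0)$ is single-valued near $u_0$, and $F(t)=U(t,0)e^{itY}$.

All powers $Y^l=\sum_jp_j^l\Pi_j(0)$ have poles of order at most $k$. Hence the module $\mathcal M=\sum_{l\ge0}Y^l\mathcal O^N$ satisfies
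$$
z^k\mathcal M\subset\mathcal O^N\subset\mathcal M\subset z^{-k}\mathcal O^N .
$$
The quotient $\mathcal V=\mathcal M/z^k\mathcal M$ is finite dimensional, and a class in it is determined by finitely many Laurent coefficients. The matrix $Y$ acts on $\mathcal V$, and multiplication by $e^{itY}$ acts as the exponential of this operator.

We have $\prod_j(Y-p_j(u))=0$, and the coefficients of this polynomial lie in $\mathcal O$. So $\prod_j(Y-p_j(u_0))$ maps $\mathcal M$ into $z\mathcal M$. The eigenvalues of $Y$ on $\mathcal V$ are therefore among the $p_j(u_0)$, and their real parts belong to $\Lambda$.

Write $Y=Y_1+iY_2+Y_3$ on $\mathcal V$, where the three terms commute, $Y_1$ and $Y_2$ are diagonalizable with real eigenvalues, and $Y_3$ is nilpotent. Consider the subspaces
$$
\mathcal W_t=e^{-itY}\mathcal W_0=e^{-itY_1}e^{t(Y_2-iY_3)}\mathcal W_0,\qquad \mathcal W_0=\mathcal O^N/z^k\mathcal M .
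$$
The Plücker vector of $e^{t(Y_2-iY_3)}\mathcal W_0$ is a finite sum of terms $t^le^{bt}v_{l,b}$ with real $b$. Thus this subspace converges in the Grassmannian as $t\to\infty$. The operators $e^{-it_\nu Y_1}$ and $e^{-is_\nu Y_1}$ have the same invertible limit. Consequently $\mathcal W_{t_\nu}$ and $\mathcal W_{s_\nu}$ converge to the same subspace $\mathcal W$.

Since $U(t,0)$ is holomorphic and invertible, $F(t)^{-1}\mathcal O^N=e^{-itY}\mathcal O^N$. In other words, the map
$$
\mathcal V\ni[f]\longmapsto\text{principal part of }F(t)f
$$
is well defined and has kernel $\mathcal W_t$. The functions $z^kF^{\pm1}$ are uniformly bounded near $u_0$, so their Laurent coefficients converge along our sequences.

Taking the limit along $t_\nu$ shows that $\bar F_1f$ is holomorphic whenever $[f]\in\mathcal W$. Taking the limit along $s_\nu$ shows that $[\bar F_2^{-1}e]\in\mathcal W$ for every $e\in\mathbf C^N$. Hence $Ge$ is holomorphic. ∎

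### 3.6 Almost periodicity

We can now prove the main theorem.

**Theorem 3.10.** Let $N$, $A$ and $\mu$ be arbitrary, and let $S(0)\in L^1(I)$ satisfy (A2). There is a weakly continuous map $\mathbb G\ni\chi\mapsto S^\chi\in\mathcal K$ such that $S_*(t)=S^{\chi_t}$ solves (1.1) and
$$
S(t)-S_*(t)\to0\ \text{ weakly in }L^1(I),\qquad V(t)-V_*(t)\to0\qquad(t\to\infty).
$$
In particular, $V_*$ and all weak observables of $S_*$ are Bohr almost periodic, with frequencies in $\Lambda$.

**Proof.** Consider $G$ in (3.5). It is holomorphic in $\mathbf C_+$ by Prop. 3.9, and $d^2G$ is bounded by Lemma 3.5. By (A2) and (H2), $G\in\mathcal N$.

By Prop. 3.7, on each set $E$ its boundary value is
$$
(\Gamma_1\Theta)(\Gamma_2\Theta)^{-1}=\Gamma_1\Gamma_2^{-1},
$$
which is unitary. Hence $\|G\|\le1$ in $\mathbf C_+$ by (H1). Exchanging the two sequences gives $\|G^{-1}\|\le1$. So $G$ is holomorphic and unitary-valued, and is therefore constant. By Lemma 3.5 (ii), $G=1$.

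Thus $\bar F_1=\bar F_2$, and $L(t_\nu)$ and $L(s_\nu)$ have the same limit. Since $\mathcal K$ is compact, we have proved that $S(t_\nu)$ converges whenever $t_\nu\to\infty$ and $\chi_{t_\nu}\to\chi$, and that the limit $S^\chi$ depends only on $\chi$. Every $\chi\in\mathbb G$ arises in this way, by recurrence in a compact group.

To prove continuity, let $\chi^l\to\chi$. Choose $t_l>l$ such that $\chi_{t_l}$ is within $1/l$ of $\chi^l$ and $S(t_l)$ is within $1/l$ of $S^{\chi^l}$. Then $S(t_l)\to S^\chi$, and so $S^{\chi^l}\to S^\chi$.

Every sequence $t_\nu\to\infty$ has a subsequence on which $\chi_{t_\nu}$ converges. On it, $S(t_\nu)$ and $S^{\chi_{t_\nu}}$ have the same limit. This proves the asserted convergence.

Finally, take $t_\nu\to\infty$ with $\chi_{t_\nu}\to1$. Then $S_*(t)=\lim S(t_\nu+t)$, which solves (1.1) by the weak continuity of the flow. ∎

## 4 An application

We apply the theory to collective neutrino oscillations with any number of flavors. Condition (A1) says that the masses are distinct, and $\mu$ is proportional to the density of the gas.

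### 4.1 Almost every coupling

**Theorem 4.1.** Assume (A1), and fix any $S(0)\in L^1(I)$. Then (A2), and hence the conclusion of Thm. 3.10, holds for Lebesgue almost every $\mu$.

**Proof.** The discriminant is a polynomial in $\mu$ with coefficients in $\mathcal N$, and at $\mu=0$ it is a nonzero constant. Divide by this constant and transfer to the unit disc. We obtain
$$
f_\mu(z)=1+c_1(z)\mu+\dots+c_l(z)\mu^l=\prod_{i=1}^l(1-\mu\zeta_i(z)).
$$
For fixed $M$, the function $\zeta\mapsto\int_{-M}^M\log|1-\mu\zeta|\,d\mu$ is continuous on $\mathbf C$, and its modulus is at most $C(1+\log^+|\zeta|)$. Hence
$$
J(z)=\int_{-M}^M\log|f_\mu(z)|\,d\mu
$$
is a continuous function of $(c_1,\dots,c_l)$, and $|J|\le C(1+\sum_i\log^+|c_i|)$.

By (H4), the functions $J(re^{i\phi})$ are uniformly integrable and converge a.e. as $r\to1$. Fubini's theorem gives
$$
\lim_{r\to1}\int_{-M}^M\!\int_0^{2\pi}\log|f_\mu(re^{i\phi})|\,\frac{d\phi}{2\pi}\,d\mu
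=\int_{-M}^M\!\int_0^{2\pi}\log|f_\mu(e^{i\phi})|\,\frac{d\phi}{2\pi}\,d\mu .
$$
Again by (H4), the inner integral on the left increases to the inner integral on the right minus the mass $\sigma(\mu)\ge0$ of the singular measure of $f_\mu$. By monotone convergence, $\int_{-M}^M\sigma\,d\mu=0$. ∎

### 4.2 Reduction to finitely many modes

We call $S(0)$ *piecewise analytic* if $I$ is a finite union of intervals, on each of which $S(0)$ agrees a.e. with a function holomorphic near the closed interval. Jumps are allowed.

**Proposition 4.2.** For piecewise analytic data, every $A$ and every $\mu$, the set $Z$ is finite and (A2) holds.

**Proof.** Near a real point $x_0$ we have $L(0,u)=L_1(u)+L_2(u)\log(u-x_0)$ in $\mathbf C_+$, with $L_1$, $L_2$ holomorphic at $x_0$. So $\delta$ is a polynomial in the logarithm with holomorphic coefficients. Let $l$ be their least order of vanishing. Then
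$$
\delta=(u-x_0)^l\big(q(\log(u-x_0))+o(1)\big)
$$
for a nonzero polynomial $q$. Hence $|\delta|\ge c|u-x_0|^l$ near $x_0$.

Together with holomorphy at $\infty$, this shows that $Z$ is finite. Let $B$ be the Blaschke factor of $\delta$. Then $B/\delta$ becomes bounded after multiplication by a polynomial with real zeros and a negative power of $u+i$. These factors are outer, so $B/\delta\in\mathcal N$, which is (A2). ∎

**Theorem 4.3.** Assume (A2), and let $Z$ be finite. Then $V_*$ is quasi-periodic. Moreover, there is an integer $m\ge0$ such that, for any distinct real numbers $\varepsilon_1,\dots,\varepsilon_m$, there are Hermitian matrices $S_l(t)$ with
$$
i\partial_tS_l=[\varepsilon_lA+V_*,S_l],\qquad V_*=\mu\Big(\sum_{l=1}^mS_l\Big)_\perp .
$$

**Proof.** The first claim holds because $\Lambda$ is finitely generated. Let $\Pi_{*j}(t,u)$ be the eigenprojections of the Lax matrix of $S_*(t)$. They are limits of the $\Pi_j$, so $\|d\,\Pi_{*j}\|\le1$. Put
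$$
X(t,u)=\sum_jp_j'(u)\,\Pi_{*j}(t,u).
$$
This function is single-valued, satisfies $i\partial_tX=[uA+V_*,X]$, and tends to $A$ at infinity.

By the gradient estimate and (3.2), the $p_j'$ are bounded outside small discs about $Z$. Near $u_0\in Z$ they are $O(|u-u_0|^{-1})$. Choose a real monic polynomial $q$ that vanishes at each point of $Z$ to a higher order than $d$, and put $m=\deg q$. Then $qX$ is holomorphic in $\mathbf C_+$, and it belongs to $\mathcal N$ by (H2).

By Lemma 3.6 and Prop. 3.7, the boundary values of $X$ are Hermitian and bounded. Hence (H1) and (H5) show that $qX$ is a polynomial with Hermitian coefficients and leading term $Au^m$. Define $S_l$ by
$$
\frac{q(u)X(t,u)}{\prod_l(u-\varepsilon_l)}=A+\mu\sum_l\frac{S_l(t)}{u-\varepsilon_l}.
$$
This function also satisfies the Lax equation. Its residues give the equations for $S_l$. Its constant term at infinity gives $[A,\mu\sum_lS_l-V_*]=0$, which is the formula for $V_*$. ∎

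### 4.3 The synchronization transition

**Theorem 4.4.** Assume (A1). For every initial state and every $\mu$,
$$
\lim_{T\to\infty}\frac1T\int_0^T\operatorname{tr}V(t)^2\,dt=2\sum_ja_jb_j,\tag{4.1}
$$
with $b_j$ as in (3.2). If (A2) also holds, then $V(t)\to0$ if and only if all eigenvalues of $L(0,u)$ are single-valued in $\mathbf C_+$.

**Proof.** Work in an eigenbasis $e_j$ of $A$, and take $u=iy$ with $y$ large. Uniformly in $t$, the $j$-th eigenvector of $L$ is proportional to
$$
e_j+\sum_{k\ne j}\frac{V_{kj}}{(a_j-a_k)u}\,e_k+O(y^{-2}).
$$
For a solution $\psi$ in this eigenspace, (2.1) becomes
$$
\frac d{dt}\log|\psi|=a_jy-\frac1y\sum_{k\ne j}\frac{|V_{kj}|^2}{a_j-a_k}+O(y^{-2}).
$$
Prop. 3.4, used in both directions of time, shows that $\log|\psi(T)|-Th_j(iy)$ is bounded in $T$. By (3.2), $h_j(iy)=a_jy-b_j/y+O(y^{-2})$.

Let $T\to\infty$ and then $y\to\infty$. We find that the time average of $\sum_{k\ne j}|V_{kj}|^2/(a_j-a_k)$ exists and equals $b_j$. Multiplying by $a_j$ and summing over $j$ gives (4.1).

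If the eigenvalues are single-valued, then $h_j=a_jy$ by the maximum principle, so $b_j=0$. The nonnegative almost periodic function $\operatorname{tr}V_*^2$ then has mean zero and vanishes identically.

Conversely, if $V(t)\to0$, then $V_*\equiv0$. The Lax matrix of $S_*$ is then $e^{-ituA}L_*(0,u)e^{ituA}$, and it is bounded in $t\in\mathbf R$ for each $u\in\mathbf C_+$. It must be diagonal. Its diagonal entries are the eigenvalues $\lambda_j$, which are thus single-valued. ∎

Finally, suppose that all neutrinos are produced in one flavor state, with a flat spectrum. That is, $S(0,\varepsilon)=vv^*/(2w)$ on $I=[-w,w]$, where $v$ is a unit vector with nonzero components $v_j$ in the eigenbasis of $A$. Put
$$
r(\lambda)=\sum_{j=1}^N\frac{|v_j|^2}{\lambda-a_j},\qquad
\mu_c=\frac{2w}{\pi}\min_{r'(\lambda)=0}\Big|\operatorname{Im}\frac1{r(\lambda)}\Big| .
$$

**Corollary 4.5.** Assume (A1) and $N\ge2$. Then $\mu_c>0$. If $|\mu|\le\mu_c$, then $V(t)\to0$. If $|\mu|>\mu_c$, then $V(t)$ approaches a nonzero quasi-periodic mean field of finitely many modes.

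**Proof.** The data are piecewise analytic, and $L(0,u)=A+\mu c(u)vv^*$ with
$$
c(u)=\frac1{2w}\log\frac{u+w}{u-w}.
$$
The function $c$ maps $\mathbf C_+$ conformally onto the strip $-\pi/(2w)<\operatorname{Im}c<0$. The eigenvalues are the solutions of $1/r(\lambda)=\mu c(u)$. They are therefore single-valued exactly when $\mu c(\mathbf C_+)$ contains none of the values $1/r(\lambda)$ with $r'(\lambda)=0$.

The $2N-2$ zeros of $r'$ are nonreal and occur in conjugate pairs, and $r$ is nonreal off the real axis. So $\mu_c>0$, and the condition just obtained is $|\mu|\le\mu_c$. Now apply Prop. 4.2 and Thms. 4.3 and 4.4. ∎

## Appendix. Facts from function theory

The following results are standard; see [7, Chs. 2, 10, 11] and [9, Ch. II]. For matrix functions they are applied to matrix elements.

**(H1)** The class $\mathcal N$ consists of the quotients $f/g$ with $f,g\in H^\infty$ and $g$ outer. It is an algebra containing the polynomials and the Cauchy transforms of integrable functions. Every nonzero element is the product of a Blaschke product, a singular inner function and an outer function. Every positive function whose logarithm is integrable against $dx/(1+x^2)$ is the boundary modulus of an outer function. If $f\in\mathcal N$, $\vartheta$ is outer and $|f|\le|\vartheta|$ a.e. on $\mathbf R$, then $|f|\le|\vartheta|$ in $\mathbf C_+$.

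**(H2)** Suppose $0\ne d\in H^\infty$ has no singular inner factor, $f$ is holomorphic in $\mathbf C_+$, and $d^lf\in\mathcal N$ for some $l\ge1$. Then $f\in\mathcal N$. Indeed, $d^lf$ is divisible by the Blaschke factor of $d^l$, and the remaining factor of $d^l$ is outer.

**(H3)** On a Jordan domain with rectifiable boundary, a bounded holomorphic function has nontangential limits a.e. If they vanish on a set of positive length, the function is zero. Bounded, locally uniform convergence implies weak-$*$ convergence of the boundary values. These statements follow from those for the disc, because the Riemann map preserves null sets of the boundary.

**(H4)** Let $f\ne0$ be in the Smirnov class of the disc. The functions $\log^+|f(re^{i\phi})|$ are uniformly integrable. As $r\to1$, the mean of $\log|f(re^{i\phi})|$ increases to the mean of $\log|f(e^{i\phi})|$ minus the total mass of the singular measure of $f$.

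**(H5)** If $f/(u+i)^m$ is bounded and holomorphic in $\mathbf C_+$ and $f$ has Hermitian boundary values a.e., then $f$ is a polynomial of degree at most $m$. This follows from Schwarz reflection and Liouville's theorem.
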